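# A short proof of the Hell–Huang theorem on critical $(P_6,C_4)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hell and Huang proved that, for every $k$, there are only finitely many minimal non-$k$-colourable graphs with no induced $P_6$ and no induced $C_4$. We give a proof of about one page that uses no outside results. It counts induced paths from a fixed vertex according to their sequences of colours, and shows that each such graph has at most $400(k+1)^4$ vertices.

## 1. Introduction

Graphs are finite, simple and have at least one vertex. We write $P_t$ and $C_t$ for the path and the cycle on $t$ vertices. A graph is *$(P_6,C_4)$-free* if it contains neither $P_6$ nor $C_4$ as an induced subgraph. It is *minimal non-$k$-colourable* if it is not $k$-colourable but all its proper induced subgraphs are.

**Theorem 1** (Hell and Huang [8]). *For every $k$, there are only finitely many minimal non-$k$-colourable $(P_6,C_4)$-free graphs.*

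### Previous proofs

The original proof [8] uses the Strong Perfect Graph Theorem and two theorems of Brandstädt and Hoàng [2] on dominating cycles. It classifies vertices by their neighbours on an induced five- or six-cycle, lists thirteen properties of the classes around a five-cycle, and bounds these classes in a case analysis. It gives a bound of $O(k^5)$ on the number of vertices.

The simplest previous proof known to us is due to Kamiński and Pstrucha [9]. They prove a more general result, for graphs excluding any fixed path and any fixed complete bipartite graph as induced subgraphs. Their deduction is short, but it rests on two substantial theorems:

- A graph with a sufficiently long path contains a long induced path, a large clique or a large induced balanced complete bipartite graph. This Ramsey-type theorem is due to Galvin, Rival and Sands [6] and to Atminas, Lozin and Razgon [1]; see [4] for recent bounds.
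- Graphs with no path of a given length are well-quasi-ordered by the induced subgraph relation. This is due to Ding [5].

The well-quasi-ordering argument supplies no explicit bound.

There are also detailed structure theorems for $(P_6,C_4)$-free graphs, due to Gaspers and Huang [7] and to Karthick and Maffray [10]. They give much finer information, at the cost of long case analyses.

### What is new

We give a direct proof of Theorem 1 from the definitions. It uses no perfect graph theory, Ramsey theory, well-quasi-ordering or induction, and it does not classify the vertices around a cycle.

A *clique cutset* of $G$ is a clique $K$, possibly empty, such that $G-K$ is disconnected. We prove the following stronger statement.

**Theorem 2.** *Every $q$-colourable $(P_6,C_4)$-free graph with no clique cutset has at most $400q^4$ vertices.*

*Proof of Theorem 1 from Theorem 2.* Let $G$ be a minimal non-$k$-colourable $(P_6,C_4)$-free graph. Deleting one vertex makes $G$ $k$-colourable, so $G$ is $(k+1)$-colourable. If $G$ had a clique cutset $K$, we could $k$-colour $G[K\cup D]$ for each component $D$ of $G-K$, and permute colours so that these colourings agree on $K$. This would $k$-colour $G$. Hence Theorem 2 applies, and $|V(G)|\le 400(k+1)^4$. ∎

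To prove Theorem 2, we fix a root $r$ of minimum degree. We show that all but at most $q$ vertices occur as the *last-but-one* vertex of an induced path from $r$. We then show that, once the colours along such a path are prescribed, there are at most seven choices at every step except the last.

Two ingredients have precedents. Finding an induced cycle through $v$ by way of a component of $G-N[v]$ is a standard argument from the theory of chordal graphs. An induced path like the one in Step 1 of Lemma 4 is used in [3] to bound the independence number of separators.

## 2. Proof of Theorem 2

Let $G$ be a $(P_6,C_4)$-free graph with no clique cutset, and fix a proper colouring of $G$ with $q$ colours. Write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. Since $G$ has no induced $C_4$:

> $(*)$ Any two common neighbours of two distinct nonadjacent vertices are adjacent.

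**Lemma 3.** *Let $r,u$ be vertices with $N[u]\not\subseteq N[r]$. Then there is an induced path $p_0p_1\dots p_\ell p_{\ell+1}$ with $\ell\ge1$, $p_0=r$ and $p_\ell=u$.*

*Proof.* Let
$$K=\{w\ne u : N[u]\subseteq N[w]\}.$$
Each vertex of $K$ is a neighbour of $u$ and is adjacent to all other neighbours of $u$. So $K$ is a clique, and $G-K$ is connected. The vertices $r,u$ are distinct and lie outside $K$. Take a shortest path $p_0\dots p_\ell$ from $r$ to $u$ in $G-K$. This path is induced.

Since $p_{\ell-1}\notin K$, the vertex $u$ has a neighbour $z\notin N[p_{\ell-1}]$. Then $z$ is not on the path. Also $z\notin K$, because $z$ is not adjacent to the neighbour $p_{\ell-1}$ of $u$.

If $\ell\ge2$, then $z$ is not adjacent to $p_{\ell-2}$, by $(*)$ applied to $p_{\ell-2}$ and $u$. Nor is $z$ adjacent to any $p_i$ with $i\le \ell-3$, since then $p_0\dots p_i\,z\,u$ would be a shorter path in $G-K$. So we can take $p_{\ell+1}=z$. ∎

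**Lemma 4.** *Fix a vertex $v$ and colours $c,c'$. There are at most seven vertices $u$ of colour $c$ for which there is an induced path $v\,u\,z$ with $z$ of colour $c'$.*

*Proof.* Suppose that $u_1,\dots,u_8$ are distinct such vertices, with corresponding paths $v\,u_i\,z_i$. The $u_i$ have the same colour, so they are pairwise nonadjacent. By $(*)$,
$$\text{each vertex outside } N[v] \text{ is adjacent to at most one } u_i. \tag{1}$$
In particular, the $z_i$ are distinct, and $z_i$ is not adjacent to $u_j$ for $j\ne i$. The $z_i$ also have the same colour, so they too are pairwise nonadjacent. Call the eight sets $\{u_i,z_i\}$ *legs*. There are no edges between different legs.

**Step 1.** *Each vertex $w\notin N[v]$ has neighbours in at most two legs.*

Suppose that $w$ has neighbours in three legs. By (1), we may renumber the legs so that $w$ is adjacent to $z_1$ and $z_2$ but to neither $u_1$ nor $u_2$. By (1) again, $w$ is nonadjacent to at least one of $u_3,u_4$, say $u_3$. Then
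$$u_3\;v\;u_1\;z_1\;w\;z_2$$
is an induced $P_6$, a contradiction.

**Step 2.** *Some leg extends to an induced $P_6$.*

Let $D$ be the component of $G-N[v]$ containing $z_1$, and let $S$ be the set of vertices outside $D$ with a neighbour in $D$. Then $S\subseteq N(v)$, and $S$ separates $D$ from $v$. So $S$ is not a clique, and it contains two nonadjacent vertices $a,b$.

Take a shortest path $a\,x_1\dots x_m\,b$ with interior in $D$. This path is induced, so $m\le3$. Also $m\ge2$, since otherwise $a,b$ would be common neighbours of $v$ and $x_1$, contrary to $(*)$.

By Step 1, at most six legs contain a neighbour of one of $x_1,\dots,x_m$. So at least two legs contain no such neighbour. By $(*)$, at most one $u_i$ is adjacent to both $a$ and $b$. Hence, reversing the path if necessary, we can choose a leg $\{u_i,z_i\}$ that contains no neighbour of any of $x_1,\dots,x_m$ and in which $u_i$ is not adjacent to $a$.

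We have $u_i\ne a$ because $a$ is adjacent to $x_1$, and $z_i\notin\{x_1,x_2\}$ because $z_i$ is adjacent to $u_i$. Finally, $z_i$ is not adjacent to $a$, by $(*)$ applied to $v$ and $z_i$. Therefore
$$z_i\;u_i\;v\;a\;x_1\;x_2$$
is an induced $P_6$, a contradiction. ∎

*Proof of Theorem 2.* Let $r$ be a vertex of minimum degree. If $N[u]\subseteq N[r]$, then $N[u]=N[r]$. The vertices $u$ with this property form a clique, so there are at most $q$ of them.

By Lemma 3, every other vertex occurs as $p_\ell$ in an induced path $p_0p_1\dots p_{\ell+1}$ with $p_0=r$ and $\ell\ge 1$. Since $G$ has no induced $P_6$, we have $\ell\le3$.

Fix $\ell$, and fix one of the at most $q^{\ell+1}$ possible sequences of colours of $p_1,\dots,p_{\ell+1}$. For $i=1,\dots,\ell$, the path $p_{i-1}p_ip_{i+1}$ is induced. So, once $p_{i-1}$ is known, Lemma 4 leaves at most seven possibilities for $p_i$. There are thus at most $7^\ell$ possibilities for $p_\ell$. Altogether,
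$$|V(G)|\le q+7q^2+7^2q^3+7^3q^4\le400q^4. \qquad ∎$$

## 3. Two examples

The proof is complete. The following examples show the limits of the statements.

**Theorem 2 fails with $P_7$ in place of $P_6$.** Join two vertices by $m\ge2$ internally disjoint paths with three edges each. The resulting graph has $2m+2$ vertices, is bipartite, and has no $C_4$ and no clique cutset. An induced path containing both of the original vertices has at most six vertices, and every other induced path has at most five.

**The bound in Theorem 1 must be at least quadratic in $k$.** We do not claim that the exponent $4$ is optimal, but it cannot be lowered below $2$.

Let $k\ge2$ and $s=\lfloor k/2\rfloor$. Take disjoint cliques $Q$, $A=\{a_0,\dots,a_s\}$ and $U_0,\dots,U_s$, where $|Q|=s$ and $|U_i|=k-s$. Join every vertex of $U_i$ to every vertex of $Q\cup\{a_i\}$, and add no other edges. The resulting graph $H$ has more than $(s+1)(k-s)>k^2/4$ vertices.

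*$H$ is not $k$-colourable.* Each $Q\cup U_i$ is a clique of size $k$. So in a $k$-colouring, each $a_i$ would receive one of the $s$ colours used on $Q$. This is impossible, since $A$ is a clique of size $s+1$.

*$H$ is minimal.* By symmetry, there are three deletions to check.

- For $H-a_0$, use the colours $1,\dots,s$ on $Q$ and on $A\setminus\{a_0\}$, and the other $k-s$ colours on each $U_i$.
- For $H-u$ with $u\in U_0$, use the same colouring and give $a_0$ the colour that $u$ had.
- For $H-x$ with $x\in Q$, first colour $A$ and $Q\setminus\{x\}$, which is possible since $s+1\le k$. Each $U_i$ has only $s$ neighbours outside itself, so $k-s$ colours remain for it.

*$H$ is $(P_6,C_4)$-free.* Suppose that $F$ is an induced $P_6$ or $C_4$. No two vertices of $F$ have the same closed neighbourhood, so $F$ meets each of $Q,U_0,\dots,U_s$ at most once. Since $V(F)$ is not the union of a clique and an independent set, $F$ contains a vertex $x\in Q$. The non-neighbours of $x$ all lie in the clique $A$. This rules out $P_6$, in which every vertex has two nonadjacent non-neighbours. It also rules out $C_4$, because vertices in different sets $U_i$ have no common neighbour in $A$.
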